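\documentclass[11pt]{article}
\usepackage[square,comma,numbers,sort&compress]{natbib}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\newcommand{\Ei}{E^{\mathrm{i}}}
\newcommand{\Et}{E^{\mathrm{t}}}
\newcommand{\Ft}{F_{\mathrm{tot}}}

\begin{document}

\title{Exponential mitigation of the entire wave train\\ in networks of granular chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider impacts on networks of guided granular chains and bound everything that they transmit, at all times, directly from Newton's equations. Exponential decay in such networks had been predicted for the leading pulses, within a quasi-particle approximation. We prove that the total energy crossing $n$ layers of beads is at most a fraction $[4g^2/(1+g^2)^2]^n$ of the impact energy, whenever a mean gain $g$, computed from the contact geometry and the masses, is at most one. The bound holds for every passive repulsive contact law and is attained in single chains. For a zigzag network of identical beads, with a $35^\circ$ angle and 32 beads per level, it gives a decay length of at most 1.69 levels for all pulses, against 2.88 for the leading pulse of the known straight-branch network. Exponential decay is also proved for disordered 2D and 3D networks. Finally, an ordered network mitigates the whole signal exponentially if and only if its static gain per level is below one. The straight-branch network lies exactly at this threshold, and an arbitrarily small bend in each branch takes it across.
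\end{abstract}

\section{Introduction}

Structured materials can protect against impacts by redirecting mechanical energy, so that they need not be damaged in the process. Uncompressed chains of beads are attractive components for such materials. Their contacts are strongly nonlinear and carry no tension, and an impact travels along them as compact solitary waves \cite{Nesterenko}. Chains with graded masses attenuate these pulses \cite{Sen,Doney,Melo}, and so do curved chains held by elastic guides \cite{Yang}.

Leonard, Ponson and Daraio \cite{LPD} assembled straight chains into a planar network in which pulses repeatedly split, turn and recombine. They replaced each solitary wave by a quasi-particle \cite{Job,Ngo} and found that the energy of the leading pulse in the central exit is multiplied at each level by
\begin{equation}\label{old}
T^{\mathrm E}_{\mathrm{middle}}=\frac{16\cos^4\alpha}{(1+2\cos^2\alpha)^3}.
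\end{equation}
This coefficient is at least $1/2$ for the branching angles $30^\circ\le\alpha\le45^\circ$ that they considered. After $N$ levels the force amplitude has decayed as $e^{-N/N_0}$, with $N_0=2.88$ for $\alpha=35^\circ$. Their later work on structured granular composites also obtains exponential decay of the leading pulses \cite{LPD2}. These predictions require chains so long that pulses with different histories do not overlap, and they do not follow the reflected and trailing waves. A protected object, however, receives all of these waves.

The theory of single chains has a similar limitation. Huygens showed that masses in geometric progression maximize the velocity passed on by successive binary collisions \cite{Huygens}. P\"oschel and Brilliantov extended this optimization to inelastic spheres, and explicitly left out multiple collisions \cite{PB}. For touching Hertzian beads, the binary collision approximation predicts exponential decay of the pulse energy in geometrically tapered chains, and has been tested against simulations \cite{Harbola,Machado}. We know of no earlier proof that it bounds the actual motion.

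Here we follow the cumulative impulse through each contact instead of individual pulses. Because contacts only push, this impulse never decreases, and it limits the work that a bead can receive. This leads to three results. The first is a sharp bound on the total energy transmitted by a layered network. It yields a network of identical beads whose whole output decays faster than the single pulse of Eq.~(\ref{old}), and it extends the theorem of Huygens to simultaneous and repeated collisions. The second is exponential decay in networks with irregular angles and chain lengths, a setting proposed for study in \cite{LPD}. The third is a necessary and sufficient geometrical condition for exponential mitigation in ordered networks.

The networks and their equations of motion are described in Sections \ref{geometry} and \ref{model}. Section \ref{theory} derives three elementary relations, from which the results of Section \ref{results} follow. Section \ref{discussion} discusses the mechanism and the limits of the analysis.

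\section{Network geometry: straight, bent and zigzag branches}
\label{geometry}

Our ordered networks are made of identical beads and have the connectivity of \cite{LPD}. A splitting bead feeds two branches that are mirror images of each other. Neighboring branches end on a common merging bead, which becomes a corner on the two sides of the network. A segment parallel to the network axis then leads to the next splitting bead. There are $L$ contacts from one splitting bead to the next. After $N$ levels, each of the $N+1$ exits rests against a fixed sensor. Every bead sits in a frictionless guide, and the splitting, merging and corner beads are guided along the network axis. We use three branch shapes.

In the \emph{straight} network of \cite{LPD}, each branch makes an angle $\pm\alpha$ with the axis, and its beads are guided along it.

In the \emph{bent} network, each branch has two straight parts. It leaves the splitting bead at an angle $\pm\alpha_{\mathrm S}$ and reaches the merging bead at an angle $\pm\alpha_{\mathrm M}$. The bead at the bend is guided along the mean of these two directions.

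In the \emph{zigzag} network, $L\ge4$ is even, and the successive contacts of a level make the angles $\pm\alpha,0,\pm\alpha,0,\dots,\pm\alpha,0$ with the axis, the sign being fixed in each branch. The merging bead lies between the last two contacts. Every bead other than a splitting bead is guided along its outgoing contact. This network can be assembled for $30^\circ<\alpha<90^\circ$. Indeed, in units of the bead diameter, beads at the same axial position are at least $2\sin\alpha>1$ apart. Beads at consecutive axial positions are offset either by $1$ axially, or by $\cos\alpha$ axially and an odd multiple of $\sin\alpha$ laterally. All other pairs are at least $1+\cos\alpha$ apart.

\section{Dynamical model: guided beads with repulsive contacts}
\label{model}

The analysis applies to a general finite network in two or three dimensions. Bead $j$ has mass $m_j$, velocity $\mathbf v_j$ and a guide with fixed unit axis $\mathbf e_j$. Each contact $c$ is oriented from an upstream bead $i$ to a downstream bead $j$, written $c:i\to j$, and has unit normal $\mathbf n_c$. There are no oriented cycles, and the entrance bead $0$ is the only one without an incoming contact. An exit contact joins a bead to a sensor, whose velocity is zero. The equations of motion are
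\begin{equation}\label{eom}
m_j\dot{\mathbf v}_j=\sum_{c\in\mathrm{in}(j)}F_c\mathbf n_c-\sum_{c\in\mathrm{out}(j)}F_c\mathbf n_c+\mathbf R_j+\delta_{j0}\,f(t)\,\mathbf e_0 ,
\end{equation}
where $\mathbf R_j$ is the reaction of the guide and all forces are locally integrable in time. We make three assumptions on the time interval considered.

\begin{enumerate}
\item[(A1)] Contacts are repulsive and passive: $F_c\ge0$, and the work absorbed by each contact satisfies $D_c(t)=\int_0^tF_c\,\mathbf n_c\cdot(\mathbf v_i-\mathbf v_j)\,dt'\ge0$.
\item[(A2)] Guides are frictionless and passive: $\mathbf R_j\cdot\mathbf e_j=0$ and $\int_0^t\mathbf R_j\cdot\mathbf v_j\,dt'\le0$.
\item[(A3)] The cosines $a_c=\mathbf n_c\cdot\mathbf e_i$ and $b_c=\mathbf n_c\cdot\mathbf e_j$ are at least some $\kappa>0$. Only $a_c$ is defined for an exit contact.
\end{enumerate}

Assumption (A1) covers initially unloaded elastic, viscoelastic and plastic contacts without adhesion, with or without gaps. The law may differ from one contact to another. Assumption (A2) covers rigid guides, for which $\mathbf v_j$ stays parallel to $\mathbf e_j$, and compliant walls. In the usual \emph{small displacement model} the normals are constant, and our bounds hold for all $t\ge0$. If the normals rotate with the beads, the bounds hold as long as their hypotheses do.

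Initially, bead $0$ has velocity $v_0\mathbf e_0$ with $v_0\ge0$, and the other beads are at rest. Bead $0$ may also be pushed by a force $f\ge0$. The incident and transmitted energies are
\begin{equation}\label{energies}
\Ei=\frac1{2m_0}\Big(m_0v_0+\int_0^tf\,dt'\Big)^2,\qquad \Et(t)=\sum_{\mathrm{exits}}D_c(t).
\end{equation}
For a free striker, $f=0$ and $\Ei$ is its initial kinetic energy. An elastic Hertz contact with overlap $\delta$ and force $F=K\delta_+^{3/2}$ has $D_c=\frac25K^{-2/3}F^{5/3}$. When the exit contacts follow this law,
\begin{equation}\label{force}
\sum_{\mathrm{exits}}\big(F_c/F_0\big)^{5/3}=\Et/\Ei,\qquad F_0=K^{2/5}\big(\tfrac52\Ei\big)^{3/5}.
\end{equation}
Here $F_0$ is the peak force that a striker of energy $\Ei$ would exert on an unprotected sensor.

The geometry enters through the \emph{gain} of a contact $c:i\to j$,
\begin{equation}\label{gain}
g_c=\sqrt{m_i/m_j}\;\sup_t\,(b_c/a_c).
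\end{equation}
For identical beads and constant normals, $g_c$ is the factor by which the contact multiplies a static force directed along the guides. In an ordered network, we denote by $\gamma$ the product of the gains along one level. The three geometries of Section \ref{geometry} give
\begin{equation}\label{gamma}
\gamma_{\mathrm{straight}}=1,\qquad
\gamma_{\mathrm{bent}}=\frac{\cos\alpha_{\mathrm M}}{\cos\alpha_{\mathrm S}},\qquad
\gamma_{\mathrm{zigzag}}=\cos^{L-2}\alpha .
\end{equation}
In the bent network, splitting contributes $1/\cos\alpha_{\mathrm S}$, merging contributes $\cos\alpha_{\mathrm M}$, and the two contacts at the bend cancel. The straight network is the case $\alpha_{\mathrm S}=\alpha_{\mathrm M}$. In the zigzag network, the first contact of a level has $a_c=b_c=\cos\alpha$, the last has $a_c=b_c=1$, and the others have $a_c=1$ and $b_c=\cos\alpha$.

\section{Theoretical approach: the balance of cumulative impulses}
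\label{theory}

Let $u_j=\mathbf v_j\cdot\mathbf e_j$ be the velocity of bead $j$ along its guide. The impulses that it has received and passed on in this direction are
\begin{equation}
I_j(t)=\sum_{c\in\mathrm{in}(j)}\int_0^tb_cF_c\,dt',\qquad
O_j(t)=\sum_{c\in\mathrm{out}(j)}\int_0^ta_cF_c\,dt',
\end{equation}
with $I_0=m_0v_0+\int_0^tf\,dt'$ for the entrance bead. Both are nonnegative and nondecreasing. We rescale them as $p_j=I_j/\sqrt{2m_j}$ and $q_j=O_j/\sqrt{2m_j}$, so that $p_0^2=\Ei$.

\paragraph{Energy left in a bead}
Projecting Eq.~(\ref{eom}) on $\mathbf e_j$ and integrating gives $m_ju_j=I_j-O_j$. Hence
\begin{equation}\label{recoil}
\tfrac12m_ju_j^2=(p_j-q_j)^2 .
\end{equation}

\paragraph{Work received by a bead}
Let $W_j=\int_0^tu_j\,dI_j$ be the work received from upstream along the guide. For $j=0$ we add the initial kinetic energy $I_0(0)^2/2m_0$. Since $u_j\le I_j/m_j$ and $dI_j\ge0$,
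\begin{equation}\label{work}
W_j\le\frac{I_j^2}{2m_j}=p_j^2 .
\end{equation}
This inequality would fail for contacts that can pull.

\paragraph{Impulse transfer through bends and junctions}
For $c\in\mathrm{out}(i)$, let $\phi_c(t)\ge0$ be the fraction of $O_i(t)$ carried by $c$, with $\phi_c=0$ if $O_i=0$. These fractions resemble the weights of the static $q$-model \cite{Liu}, but we assume nothing about their values. Equation (\ref{gain}) gives, for $j\ne0$,
\begin{equation}\label{transfer}
p_j\le\sum_{c:i\to j}g_c\phi_cq_i,\qquad\text{with}\qquad \sum_{c\in\mathrm{out}(i)}\phi_c\le1 .
\end{equation}

Relations (\ref{recoil})--(\ref{transfer}) hold at each time, however many pulses have crossed the bead in either direction.

\section{Results}
\label{results}

\subsection{Description of the total transmitted energy}
\label{main}

We call a network \emph{layered} if its beads form layers $k=0,\dots,n$, every contact between beads goes from one layer to the next, and the exit contacts leave layer $n$. Layer $0$ is the entrance bead. We call a guide \emph{aligned} if its axis is parallel to all the incoming normals of its bead, or to all the outgoing ones. Define
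\begin{equation}\label{G}
G_k^2=\max_{j\in\text{layer }k+1}\ \sum_{c\in\mathrm{in}(j)}g_c^2,\qquad
g=(G_0G_1\cdots G_{n-1})^{1/n}.
\end{equation}
Our main result is the following. \emph{In a layered network in which every guide is rigid or aligned and $g\le1$, the transmitted energy satisfies, at all times,}
\begin{equation}\label{bound}
\Et(t)\le \Ei\,\tau(g)^n\qquad\text{with}\qquad\tau(g)=\frac{4g^2}{(1+g^2)^2}.
\end{equation}

To prove it, fix $t$ and form the following sums over the beads of layer $k$:
\begin{equation*}
E_k=\sum W_j,\qquad P_k^2=\sum p_j^2,\qquad Q_k^2=\sum q_j^2,\qquad \mathcal K_k=\sum(p_j-q_j)^2 .
\end{equation*}
Set $E_{n+1}=0$. The equation of motion along the guide gives $W_j-\int_0^t u_j\,dO_j=(p_j-q_j)^2$. Splitting the velocities in $D_c$ into components along and across the guides, we obtain
\begin{equation}\label{balance}
E_k-E_{k+1}=\mathcal K_k+\sum_{c\text{ leaving layer }k}D_c+\Lambda_k .
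\end{equation}
Here $\Lambda_k$ is the work that the contacts leaving layer $k$ have done on the transverse motion of the beads of layers $k$ and $k+1$.

A bead in a rigid guide does not contribute to $\Lambda_k$. A bead in an aligned guide receives transverse contact forces from one side only. Its contribution is therefore either zero or the whole transverse work done on it by contacts. The latter equals its transverse kinetic energy plus the work absorbed by its guide, and is nonnegative by (A2). Thus $\Lambda_k\ge0$, and Eq.~(\ref{balance}) gives $E_0\ge\dots\ge E_n\ge\Et\ge0$. We may assume $E_n>0$, since otherwise there is nothing to prove.

By Eq.~(\ref{work}), the ratio $r_k=P_k^2/E_k$ is at least $1$. Write $Q_k=(1+z_k)P_k$. The triangle inequality gives
\begin{equation*}
\mathcal K_k\ge(P_k-Q_k)^2=z_k^2P_k^2\ge z_k^2E_k .
\end{equation*}
The Cauchy--Schwarz inequality applied to Eq.~(\ref{transfer}) gives
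\begin{equation*}
P_{k+1}^2\le G_k^2\sum_{i\in\text{layer }k}\ \sum_{c\in\mathrm{out}(i)}\phi_c^2q_i^2\le G_k^2Q_k^2 .
\end{equation*}
For $k<n$ we therefore have
\begin{equation}\label{steps}
E_{k+1}\le(1-z_k^2)\,E_k,\qquad P_{k+1}\le G_k(1+z_k)\,P_k ,
\end{equation}
and in particular $|z_k|<1$.

For $|s|<1$, the logarithm of $(1+z)^{1+s}(1-z)^{1-s}$ is concave on $-1<z<1$ and stationary at $z=s$. The maximum of this function is thus
\begin{equation*}
\psi(s)=(1+s)^{1+s}(1-s)^{1-s}.
\end{equation*}
For $0\le s<1$, raise the two inequalities (\ref{steps}) to the powers $1-s$ and $2s$ and multiply them. Since $E_k^{1-s}P_k^{2s}=E_kr_k^s$, the unknown $z_k$ is eliminated:
\begin{equation}\label{contract}
E_{k+1}r_{k+1}^{\,s}\le G_k^{2s}\,\psi(s)\,E_kr_k^{\,s}.
\end{equation}
Because $r_k\ge1$, the exponent may be lowered from one step to the next. Moreover $E_0r_0^s\le P_0^2=\Ei$ and $E_n\le E_nr_n^s$. Iterating gives
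\begin{equation}\label{general}
E_n\le\Ei\prod_{k=0}^{n-1}G_k^{2s_k}\psi(s_k)\qquad\text{for any}\quad1>s_0\ge\dots\ge s_{n-1}\ge0 .
\end{equation}
Finally, take every $s_k$ equal to $s(g)=(1-g^2)/(1+g^2)$. Then $g^2=(1-s)/(1+s)$, so $g^{2s}\psi(s)=1-s^2=\tau(g)$. This proves Eq.~(\ref{bound}). The iteration can also be stopped at an intermediate layer, where it bounds $E_k$ and hence $\mathcal K_k$.

\paragraph{Optimality}
Consider a single chain with rigid guides and a free striker, in the small displacement model. Along the normal of a contact, the two beads have effective masses $m_i/a_c^2$ and $m_j/b_c^2$, whose ratio is $g_c^2$. An isolated elastic collision with a bead at rest therefore passes on the fraction $\tau(g_c)$ of the energy.

Hertz contacts with suitable gaps produce a sequence of such isolated collisions (see also \cite{PB}). The flight time of bead $k$ between its two collisions can be made as long as desired by widening the gap ahead of it. During this flight, the contact behind it opens at a fixed positive rate, while all later speeds are bounded by energy conservation. Choose the flight times from the last to the first, each long enough that the contact behind cannot close again before the sensor reaches its maximum compression. At that instant,
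\begin{equation}\label{attained}
\Et=\Ei\prod_c\tau(g_c).
\end{equation}
For equal gains this is equality in Eq.~(\ref{bound}). Neither the function $\tau$ nor the prefactor $1$ can be improved.

\paragraph{The theorem of Huygens for arbitrary contacts}
Consider a straight chain of arbitrary masses $m_0,\dots,m_n$ whose last bead is free. Now $G_k^2=m_k/m_{k+1}$, and the second relation in Eq.~(\ref{steps}) is an equality. Also $q_n=0$, so $E_n=\frac12m_nu_n^2$ and $r_n=1$. Equations (\ref{contract}) and (\ref{general}) then hold for negative exponents $s_k>-1$ as well, and the restriction $g\le1$ disappears. For every contact law satisfying (A1),
\begin{equation}\label{huygens}
\tfrac12m_nu_n^2\le\Ei\,\tau\big((m_0/m_n)^{1/(2n)}\big)^n .
\end{equation}
No arrangement of simultaneous or repeated collisions can thus outperform binary collisions between masses in geometric progression.

If the masses satisfy $m_k^2\ge m_{k-1}m_{k+1}$, the sequence $s_k=s(G_k)$ is nonincreasing, and Eq.~(\ref{general}) gives
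\begin{equation}\label{bca}
\tfrac12m_nu_n^2\le\Ei\prod_{k=0}^{n-1}\frac{4m_km_{k+1}}{(m_k+m_{k+1})^2}.
\end{equation}
The binary collision approximation is therefore a rigorous upper bound for all linearly and geometrically tapered chains. When the masses increase, the exponents are nonnegative and the bound also holds for interior beads. This agrees with the simulations of Machado, Rosas and Lindenberg \cite[Table 2]{Machado}, in which the pulse energy always decays faster than the binary collision prediction.

\subsection{Description of the decay length of zigzag networks}
\label{zigzag}

Consider the zigzag network in the small displacement model, loaded on its first splitting bead. It is layered, with $n=LN$. All its guides are aligned, so they may be rigid or compliant. In each level, $G_k$ equals the gain of the contacts, except just before the merging beads, where it is at most $\sqrt2$ times larger. The function $\tau$ increases on $(0,1]$. Whenever $\sqrt2\cos^{L-2}\alpha<1$, Eqs.~(\ref{force}) and (\ref{bound}) therefore give
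\begin{equation}\label{zz}
\Et(t)\le\Ei\,T^N,\qquad F_c(t)\le F_0\,e^{-N/N_0}
\end{equation}
at all times and at every exit, with
\begin{equation}\label{zzT}
T=\tau\Big(\big(\sqrt2\cos^{L-2}\alpha\big)^{1/L}\Big)^L,\qquad N_0=-\frac5{3\log T}.
\end{equation}

The coefficient $T$ cannot be lowered much without restricting the contact laws. Wide gaps isolate a single path through the network, and Eq.~(\ref{attained}) then shows that $T_-=\tau(\cos\alpha)^{L-2}$ per level is reached. The best coefficient valid for all contact laws lies between $T_-$ and $T$.

Table \ref{table} evaluates these expressions for $L=32$ and $L=12$, which correspond to two segments of 16 or 6 beads per level, as in \cite{LPD}. Equation (\ref{old}) was confirmed there for the longer segments. At that size and $\alpha=35^\circ$, the decay length drops from $2.88$ for one pulse to at most $1.69$ for all of them. At $\alpha=45^\circ$, the total energy coefficient is eleven times smaller than the smallest value of Eq.~(\ref{old}) in its range. For $L=12$ and $\alpha=35^\circ$, our bound is exponential but decays more slowly than the leading pulse estimate.

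\begin{table}[ht]
\caption{Energy coefficient per level and decay length. The straight network values are quasi-particle predictions for long chains. The zigzag values $T$ and $N_0$ are upper bounds from Eq.~(\ref{zzT}).}
\label{table}
\centering
\begin{tabular}{cc|cc|ccc}
\hline\hline
 & & \multicolumn{2}{c|}{Straight, leading pulse \cite{LPD}} & \multicolumn{3}{c}{Zigzag, entire signal}\\
$\alpha$ & $L$ & $T^{\mathrm E}_{\mathrm{middle}}$ & $N_0$ & $T_-$ & $T$ & $N_0$\\
\hline
$35^\circ$ & 32 & 0.561 & 2.88 & 0.305 & 0.373 & 1.69\\
$45^\circ$ & 32 & 0.500 & 2.40 & 0.029 & 0.045 & 0.54\\
$35^\circ$ & 12 & 0.561 & 2.88 & 0.673 & 0.798 & 7.39\\
$45^\circ$ & 12 & 0.500 & 2.40 & 0.307 & 0.449 & 2.08\\
\hline
\end{tabular}
\end{table}

\subsection{Description of the energy distribution in disordered networks}
\label{disorder}

We now drop the layering and the alignment of the guides. Let $d_j$ be the least number of contacts linking bead $j$ to bead $0$, regardless of their orientation. Let $\Gamma_\ell$ be the largest product of gains along an oriented path of $\ell$ contacts, or zero if there is no such path. Let $V_\ell$ be the largest number of beads from which a given bead can be reached by such a path, with $\Gamma_0=V_0=1$. The energy of bead $j$ and its guide is
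\begin{equation*}
H_j=\tfrac12m_j|\mathbf v_j|^2-\int_0^t\mathbf R_j\cdot\mathbf v_j\,dt' .
\end{equation*}
\emph{Suppose that $\Gamma_\ell\sqrt{V_\ell}\le C\lambda^\ell$ for all $\ell\ge0$, with $0<\lambda<1$. Then, at all times,}
\begin{equation}\label{weighted}
\sum_je^{\theta d_j}\Big(H_j+\sum_{c\in\mathrm{out}(j)}D_c\Big)\le3\Ei
\qquad\text{with}\qquad e^\theta=1+\frac{\kappa^2(1-\lambda)^2}{64\,C^2}.
\end{equation}
In particular, $\Et\le3\Ei e^{-\theta d}$ if every exit bead has $d_j\ge d$.

For beads of comparable sizes in two or three dimensions, $V_\ell$ grows at most as $\ell^3$. The hypothesis then only requires the gain of long paths to decay exponentially. It holds, for example, in a bent network in which every branch has its own angles and its own bounded number of beads, provided that $\cos\alpha_{\mathrm M}/\cos\alpha_{\mathrm S}$ stays below a constant smaller than one. The mass ratios in Eq.~(\ref{gain}) telescope along a path, so varying the masses between fixed positive bounds changes only $C$.

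To prove Eq.~(\ref{weighted}), denote its left-hand side by $Z$, and set $w_j=e^{\theta d_j}$ and $\|x\|_w^2=\sum_jw_jx_j^2$. A contact $c:i\to j$ does the work $A_c=\int_0^tF_c\mathbf n_c\cdot\mathbf v_j\,dt'$ on bead $j$ and the work $-A_c-D_c$ on bead $i$, with $A_c=0$ at an exit. Summing the energy balances of the beads with the weights $w_j$ gives
\begin{equation}\label{Z}
Z=W_0+\sum_{c:i\to j}(w_j-w_i)A_c\le\Ei+(e^\theta-1)\sum_{j\ne0}w_j\sum_{c\in\mathrm{in}(j)}|A_c| ,
\end{equation}
where we used $|d_i-d_j|\le1$.

We first bound these works by impulses. For $j\ne0$, let $S_j(t)$ be the time integral of the sum of all the $F_c$ acting on bead $j$, and let $B_j=\int_0^t|\mathbf v_j|\,dS_j$. The bead starts from rest, so $\frac12m_j|\mathbf v_j|^2\le H_j\le B_j$. Hence $d\sqrt{B_j+\varepsilon}\le dS_j/\sqrt{2m_j}$ for every $\varepsilon>0$, which gives $B_j\le S_j^2/2m_j$. By (A3), $S_j\le(I_j+O_j)/\kappa$. Therefore
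\begin{equation}\label{A}
\sum_{c\in\mathrm{in}(j)}|A_c|\le B_j\le\kappa^{-2}(p_j+q_j)^2 .
\end{equation}

We next bound the impulses by energies. At the fixed time $t$, define the nonnegative matrix $M_{ji}=\sum_{c:i\to j}g_c\phi_c$ and the vector $\zeta_j=\sqrt{H_j}+\delta_{j0}\sqrt{\Ei}$. By Eqs.~(\ref{recoil}) and (\ref{transfer}), both $p$ and $q$ are at most $Mq+\zeta$, componentwise. The matrix $M$ is nilpotent because there are no oriented cycles. Both vectors are thus at most $\sum_{\ell\ge0}M^\ell\zeta$.

The fractions $\phi_c$ leaving a bead sum to at most one, so each column of $M^\ell$ sums to at most $\Gamma_\ell$. Each row has at most $V_\ell$ nonzero entries, and so sums to at most $V_\ell\Gamma_\ell$. By the Schur test, the Euclidean operator norm of $M^\ell$ is at most $\Gamma_\ell\sqrt{V_\ell}\le C\lambda^\ell$. Since $w_j\le e^{\theta\ell}w_i$ whenever $(M^\ell)_{ji}\ne0$, its norm for $\|\cdot\|_w$ is at most $C(\lambda e^{\theta/2})^\ell$. As $C\ge1$ and $\kappa\le1$, our choice of $\theta$ gives $\lambda e^{\theta/2}\le(1+\lambda)/2$. Summing over $\ell$ yields
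\begin{equation}\label{pq}
\|p+q\|_w\le\frac{4C}{1-\lambda}\|\zeta\|_w\le\frac{4C}{1-\lambda}\big(\sqrt Z+\sqrt{\Ei}\big).
\end{equation}
Inserting Eqs.~(\ref{A}) and (\ref{pq}) into Eq.~(\ref{Z}), we find
\begin{equation*}
Z\le\Ei+\tfrac14\big(\sqrt Z+\sqrt{\Ei}\big)^2\le\tfrac32\Ei+\tfrac12Z ,
\end{equation*}
which proves Eq.~(\ref{weighted}).

\subsection{Description of the threshold for exponential mitigation}
\label{threshold}

We return to the ordered networks, in the small displacement model, with a free striker and an entrance chain of fixed length. The contacts are elastic, Hertzian and without gaps. The guides are rigid, or elastic and confining, in the sense that a bound on their energy bounds the transverse displacement. Let $\Ft=\sup_t\sum_{\mathrm{exits}}F_c(t)$ be the peak total force on the sensors.

\emph{The force $\Ft$ decays exponentially with $N$ if and only if $\gamma<1$. More precisely, with positive constants $C_1,C_2,\mu$ independent of $N$,}
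\begin{equation}\label{tri}
\left\{
\begin{array}{ll}
C_1\,\gamma^{3N}/N\le\Ft\le C_2\,e^{-\mu N}&\quad\text{for }\gamma<1,\\[3pt]
\Ft\ge C_1\,N^{-3}&\quad\text{for }\gamma=1,\\[3pt]
\Ft\ge C_1&\quad\text{for }\gamma>1.
\end{array}\right.
\end{equation}

For the upper bound, $\Gamma_\ell$ is at most a constant times $\gamma^{\ell/L}$. Equations (\ref{force}) and (\ref{weighted}) then give $\Ft\le(N+1)F_0(3e^{-\theta LN})^{3/5}$, with $\theta$ independent of $N$.

The lower bounds follow from a center of mass argument. Let $a_k,b_k$ be the cosines of the contacts leaving layer $k$, and set $\sigma_k=\prod_{l<k}b_l/a_l$. Let $\xi_j$ be the displacement of bead $j$ along its guide, $k(j)$ its layer and $m$ the bead mass. Consider
\begin{equation*}
Y(t)=m\sum_j\xi_j/\sigma_{k(j)} .
\end{equation*}
The internal forces cancel in $\ddot Y$, because $b_k/\sigma_{k+1}=a_k/\sigma_k$. Thus $\ddot Y\ge-\Ft/\sigma_n$, and
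\begin{equation}\label{Ylow}
Y(t)\ge mv_0t-\frac{\Ft\,t^2}{2\sigma_n}.
\end{equation}

On the other hand, energy conservation bounds the overlaps and the transverse displacements. There is therefore a length $\Delta$, independent of $N$ and $t$, such that $a_k\xi_i-b_k\xi_j\le\Delta$ at every contact between beads and $a_n\xi_i\le\Delta$ at every exit. Multiply these inequalities by $\sigma_k/a_k$ and sum them along an oriented path from bead $j$ to a sensor. This gives $\sigma_{k(j)}\xi_j\le(\Delta/\kappa)\sum_{k=0}^n\sigma_k$, so that
\begin{equation}\label{Yup}
Y(t)\le\frac{m\Delta}{\kappa}\Big(\sum_{k=0}^n\sigma_k\Big)\Big(\sum_j\sigma_{k(j)}^{-2}\Big).
\end{equation}
In particular $\Ft>0$. Comparing Eqs.~(\ref{Ylow}) and (\ref{Yup}) at $t=mv_0\sigma_n/\Ft$ yields
\begin{equation}\label{floor}
\Ft\ge\frac{\kappa\Ei}{\Delta}\,\frac{\sigma_n}{\big(\sum_k\sigma_k\big)\big(\sum_j\sigma_{k(j)}^{-2}\big)} .
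\end{equation}
The ratio $\sigma_k/\gamma^{k/L}$ lies between two positive constants, and layer $k$ contains $O(k+1)$ beads. The two sums in Eq.~(\ref{floor}) are $O(1)$ and $O(N\gamma^{-2N})$ for $\gamma<1$. They are $O(N)$ and $O(N^2)$ for $\gamma=1$, and $O(\gamma^N)$ and $O(1)$ for $\gamma>1$. This proves Eq.~(\ref{tri}).

\section{Discussion}
\label{discussion}

The mechanism behind Eq.~(\ref{bound}) is recoil. By Eq.~(\ref{work}), energy can only advance together with a sufficient impulse, and a gain below one reduces this impulse at each layer. The wave can restore it only by throwing beads backward, which costs kinetic energy by Eq.~(\ref{recoil}). The relations (\ref{steps}) express this trade-off, and binary collisions are its least costly outcome. No dissipation is needed. The same mechanism handles long loads. For a bounded force $f$, the energy $\Ei$ grows at most quadratically with the duration, so the depth needed for a given protection grows at most logarithmically.

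A gain different from one also means that the free sliding mode $\xi_j\propto1/\sigma_{k(j)}$ is localized at one end, as in the polarized lattices of Kane and Lubensky \cite{KL}. A periodic chain of linear springs still has a pass band in that case. It is the absence of tension that extends the static decay to every motion. Equation (\ref{weighted}) can be read as a dynamic Saint-Venant principle, and its proof adapts the classical energy and exponential weight methods for spatial decay \cite{Toupin,Agmon}.

The straight network has $\gamma=1$. Equation (\ref{tri}) does not contradict the law of \cite{LPD}, which concerns leading pulses in long chains. It shows that, at fixed chain length, that law cannot extend to the whole signal for large $N$. By Eq.~(\ref{gamma}), any bend with $\alpha_{\mathrm M}>\alpha_{\mathrm S}$ makes the whole signal decay exponentially, while the opposite bend leaves a peak total force that does not decay at all. Quasi-particle theory also predicts that extra corners weaken the leading pulse. What Table \ref{table} adds is a guarantee that later pulses cannot undo this reduction.

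The analysis has several limits. The rate in Eq.~(\ref{bound}) is optimal over the class of networks and contact laws, and a particular Hertzian network may attenuate faster. The rate $\theta$ is not optimized. We bound the sum over all exits and do not resolve the lateral profile. Gravity, precompression and wall friction are excluded, as they are in the simulations of \cite{LPD}. Friction matters here because a wall that holds back a recoiling bead supplies forward impulse. Finally, real recoiling beads eventually travel far enough to change the contact geometry. For identical beads of radius $R$ and a free striker, speeds never exceed $v_0$, so the geometry is preserved for $t\ll R/v_0$. For weak impacts, this time exceeds the Hertz collision time of the striker by a factor that grows as $v_0^{-4/5}$.

\section{Conclusions}

We have bounded the complete response of networks of granular chains without a quasi-particle or binary collision approximation. The energy crossing $n$ layers of mean gain $g\le1$ is at most $\Ei[4g^2/(1+g^2)^2]^n$, for every passive repulsive contact law, and this bound is sharp. It gives networks of identical beads in which all transmitted pulses together decay faster than the leading pulse of the straight network with the same angle and number of beads per level. Exponential decay persists under disorder whenever the gain of long paths decays exponentially. For ordered networks it occurs exactly when the static gain per level is below one, a condition that can be checked from the contact and guide angles alone.

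\end{document}
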